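\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\be}{\mathbf e}
\newcommand{\tG}{\widetilde G}
\newcommand{\bG}{\overline G}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Automorphism groups of complete intersections]
{Automorphism groups of smooth complete intersections of equal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14J50; Secondary 14M10, 20C15}
\keywords{complete intersections, automorphism groups}

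\begin{abstract}
We determine the largest order of the linear automorphism group of a smooth
complete intersection of two hypersurfaces of degree $d$, together with all
extremal varieties. The result holds in every positive dimension once $d$
exceeds an absolute constant. For the same degrees, any codimension $c\ge2$ and
large $m$, we show that a smooth complete intersection of type $(d,\dots,d)$ in
$\PP^{m-1}$ has at most $cm\,d^{m-1}$ automorphisms. This bound is attained for
infinitely many $m$, and only by diagonal equations.
\end{abstract}

\maketitle

\section{Background and Introduction}

For a complex projective variety $X\subset\PP^{m-1}$, let $\Lin(X)$ be its
stabilizer in $\PGL(m,\C)$. If $X$ is a smooth complete intersection of positive
dimension, cut out by equations of degree at least three, then $\Lin(X)$ is
finite. It equals $\Aut(X)$ when $\dim X\ge2$ and $X$ is not a K3 surface
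(\cite[Th\'eor\`eme 3.1]{Be}).

For hypersurfaces of degree $d$, the possible size of this group is well
understood. Howard and Sommese \cite{HS} bounded it by a constant, depending on
$m$, times $d^{m-1}$. Esser and Li \cite{EL} and Yang, Yu and Zhu \cite{YYZ}
proved that, apart from finitely many pairs $(m,d)$, the maximum is
$m!\,d^{m-1}$ and belongs to the Fermat hypersurface.

Much less is known in higher codimension. General complete intersections are
treated in \cite{CPZ}, and Gorinov and Konovalov \cite{GK} developed a
topological method for finding multiples of the orders of automorphism groups.
The groups have also been studied for special equations, such as generalized
Fermat varieties \cite{HHL} and intersections of Fermat or Klein hypersurfaces
of different degrees \cite{DLP}. For equations of one degree $d$, Szab\'o's
B\'ezout argument \cite{Sz} and Collins' form of Jordan's theorem \cite{C1} give
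$|\Lin(X)|\le(m+1)!\,d^{m-1}$ for $m\ge71$. We know of no counterpart of the
sharp results of \cite{EL} and \cite{YYZ}.

We consider the following questions for smooth complete intersections of
$c\ge2$ hypersurfaces of degree $d$.

\medskip
\noindent\textbf{Problem.}
(1) How many linear transformations can fix all the equations?

\noindent(2) How large can $\Lin(X)$ be?

\noindent(3) Which varieties are extremal?
\medskip

For large $d$, Theorem \ref{thm:H} settles (1), and Theorem \ref{thm:two}
settles (2) and (3) in codimension two. Theorem \ref{thm:c} deals with arbitrary
codimension. In each fixed codimension, the factor $m!$ of the hypersurface case
is replaced by a factor linear in $m$. The bounds are also new in low dimension:
for space curves of type $(d,d)$ we obtain $12d^3$, whereas Hurwitz's bound is
$84d^2(d-2)$.

\section{Main results}

Let $V=\C^m$ and $W=\C^c$, where $c\ge2$ and $m\ge c+2$. Let
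$F=(F_1,\dots,F_c):V\to W$ consist of forms of degree $d$ defining a smooth
complete intersection $X\subset\PP(V)$. Put
\[ H=\{h\in\GL(V)\mid F\circ h=F\}. \]
We call $X$ \emph{diagonal} if $F=\sum_{i=1}^m w_ix_i^d$ in suitable
coordinates, with $w_i\in W$. Such equations define a smooth complete
intersection exactly when any $c$ of the $w_i$ are linearly independent. These
are the generalized Fermat varieties of \cite{HHL}.

There is an absolute constant $d_0$ for which the next three theorems hold.

\begin{thm}\label{thm:H}
If $d\ge d_0$, then $|H|\le d^m$. Equality holds if and only if, in suitable
coordinates, $F$ is a sum of terms in disjoint sets of variables, each of the
form
\[ wx^d\qquad\text{or, for $d$ even,}\qquad w(x^d+y^d)+w'(xy)^{d/2}
\qquad(w,w'\in W). \]
\end{thm}

Let $\nu(m)$ be the largest order of the stabilizer of a set of $m$ points of
$\PP^1$. The list of finite subgroups of $\PGL(2,\C)$ gives $\nu(m)=2m$, except
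that
\[ \nu(4)=12,\qquad \nu(6)=\nu(8)=24,\qquad \nu(12)=\nu(20)=60. \]

\begin{thm}\label{thm:two}
Let $c=2$, $m\ge4$ and $d\ge d_0$. Then
\[ |\Lin(X)|\le\nu(m)\,d^{m-1}. \]
Equality holds if and only if $X$ is diagonal and the set of points
$[w_i]\in\PP^1$ has a stabilizer of order $\nu(m)$.
\end{thm}

Thus the extremal variety is unique up to projective equivalence unless $m=30$,
when there are two. For $m\ne4,6,8,12,20,30$ it is given by
\[ \sum_{i=1}^m x_i^d=\sum_{i=1}^m\zeta^ix_i^d=0, \]
where $\zeta$ is a primitive $m$-th root of unity.

\begin{thm}\label{thm:c}
For each $c\ge2$ there is an integer $m_0(c)$ such that
\[ |\Aut(X)|\le cm\,d^{m-1} \]
whenever $m\ge m_0(c)$ and $d\ge d_0$. If equality holds, then $X$ is diagonal.
Equality is attained whenever $m$ is, in addition, a prime congruent to $1$
modulo $c$.
\end{thm}

\begin{rem}
(1) The vectors $w_i=(1,\zeta^i,\dots,\zeta^{(c-1)i})$ give at least
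$2m\,d^{m-1}$ automorphisms for every $m$. So Theorem \ref{thm:c} determines the
maximum within a factor $c/2$ for all $m\ge m_0(c)$. We do not determine it for
every $m$ when $c\ge3$, and we do not compute $d_0$ or $m_0(c)$.

(2) Some restriction on $d$ is necessary. The Hesse pencil
$f=(x^3+y^3+z^3,xyz)$ is fixed by a group of order $54$. For general
$A_1,\dots,A_k\in\GL(2,\C)$, the pencils $A_jf$ have disjoint sets of singular
members. Hence $F=\sum_jA_jf(x_j,y_j,z_j)$ defines a smooth variety. It has
$|H|\ge54^{m/3}$, so all three bounds fail for $d=3$.

(3) A bound exponential in $m$ holds for every $d\ge3$; see Remark
\ref{rem:alld}.
\end{rem}

\section{Preliminary results}

\noindent\textbf{Notation and Conventions}

We always assume $c\ge2$ and $d\ge3$. A homogeneous map of degree $d$ from any
vector space to $W$ is \emph{regular} if its differential is surjective at each
of its non-zero zeros. Our $F$ is regular. By Euler's formula, a regular map on
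a space of dimension at most two has no non-zero zero.

Given a basis $(\be_i)$ and a set $I$ of indices, $V_I$ is the span of the
$\be_i$ with $i\in I$. We call $I$ \emph{closed} if no monomial of $F$ is a
product of $d-1$ variables from $I$ and one variable outside $I$. In that case
$F|_{V_I}$ is regular.

Write $G=\Lin(X)$, and let $\tG$ be its preimage in $\GL(V)$. The finite group
$\Gamma=H\cdot(\tG\cap\SL(V))$ maps onto $G$. The formula
$F\circ g=\rho(g)\circ F$ defines a representation $\rho$ of $\tG$ on $W$ with
kernel $H$. If $\bG$ is its image in $\PGL(W)$, then
\begin{equation}\label{eq:order}
|G|=|H|\,|\bG|/d.
\end{equation}

We write $n_q$ for the $q$-part of an integer $n$, and $\mu_n$ for the group of
$n$-th roots of unity. The letter $C$ denotes constants depending only on $c$. A
finite group is \emph{restricted} if every prime factor of its order divides
$d(d-1)$. Put $\lambda=\lceil(\log\log d)^2\rceil$. The number of primes
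dividing $d(d-1)$ is $o(\log d)$, and the sum of $(\log p)/(p-1)$ over them is
$O(\log\log d)$. Hence, for large $d$, a restricted permutation group $\Pi$ of
degree $s$ satisfies
\begin{equation}\label{eq:perm}
|\Pi|\le\exp(\lambda s).
\end{equation}

\medskip
Besides Jordan's theorem, we quote three results on finite groups.

\begin{thm}\label{thm:quoted}
\textup{(1) (Frobenius; \cite[Chapter 14]{I})} In a finite primitive linear
group, an element whose eigenvalues lie on an arc of length less than $\pi/3$ is
scalar.

\textup{(2) (\cite{C2})} A finite primitive linear group of degree $b>12$ has
order at most $(b+1)!$ modulo scalars.

\textup{(3) (\cite{M})} A primitive permutation group of degree $r$ that does
not contain $A_r$ has order less than $50r^{\sqrt r}$.
\end{thm}

The substitution $\chi\mapsto\chi^{1-d}$ is a standard tool for hypersurfaces
(see \cite{GL}). With two or more equations it strictly increases
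multiplicities.

\begin{lemma}\label{lem:eigen}
Let a finite group $A$ fix a regular map $F$ on a space $V$ of any dimension.
Let $\chi$ be a linear character of $A$ with eigenspace $V_\chi\ne0$. If
$\chi^d=1$, then $F|_{V_\chi}$ is regular. Otherwise
$\dim V_{\chi^{1-d}}>\dim V_\chi$.
\end{lemma}

\begin{proof}
For $x\in V_\chi$ we have $dF_x(av)=\chi(a)^{1-d}dF_x(v)$. So $dF_x$ factors
through $V_{\chi^{1-d}}$, which proves the first assertion. If $\chi^d\ne1$,
then $F$ vanishes on $V_\chi$. Put $k=\dim V_{\chi^{1-d}}$. Then $dF$ is a
$c\times k$ matrix of forms on $V_\chi$ whose rank is less than $c$ exactly at
the origin. A non-empty degeneracy locus has codimension at most $k-c+1$, so
$\dim V_\chi\le k-c+1$.
\end{proof}

The same codimension estimate shows that a linear subspace of $F^{-1}(0)$ has
dimension at most $m/2$.

\begin{lemma}\label{lem:abelian}
Let $A\subset H$ be abelian.
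\begin{enumerate}
\item For each character $\chi$ of $A$ occurring in $V$, the characters
$\chi^{(1-d)^k}$ occur in $V$, and they have order dividing $d$ for large $k$.
In particular, $H$ is restricted.
\item List the distinct characters occurring in $V$ by non-increasing
multiplicity. Each has order dividing $d$ or $d-1$ modulo its predecessors. In
particular, $|A|\le d^s$ if there are $s$ of them.
\item For large $d$, the largest divisor of $|H|$ prime to $d$ is at most
$d^{0.76m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{lem:eigen}.

For (3), let $A$ be an abelian $p$-subgroup with $p\mid d-1$, and put
$n=(d-1)_p$. Let $s_2$ be the number of characters of multiplicity at least two.
By (2), $|A|\le n^{m-s_2}$, and these $s_2$ characters generate a group of order
at most $n^{s_2}$. That group contains all $(d-1)$-th powers of characters. Thus
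$|A|\le n^{r+s_2}$, where $r$ is the rank of $A$.

Choose $r$ eigenvectors whose characters are independent on the $p$-torsion of
$A$. An invariant monomial on their span has degree divisible by $p$. So $F$
vanishes on this span, and $r\le m/2$. The two estimates give $|A|\le n^{3m/4}$.
A Sylow $p$-subgroup of $H$ is monomial, so it has an abelian subgroup of index
at most $p^{m/(p-1)}$. Multiplying over $p$ gives the bound
$\exp(\lambda m)(d-1)^{3m/4}$.
\end{proof}

The next lemma contains the bound of Herzog and Praeger \cite{HP} for linear
groups of given exponent.

\begin{lemma}\label{lem:HP}
Let $K\subset\GL(t,\C)$ be finite. Suppose that every $h\ne1$ in $K$ has an
eigenvalue in $\mu_n\setminus\{1\}$. Then $|K|$ divides $n^t$.
\end{lemma}

\begin{proof}
The product of $1+\zeta+\dots+\zeta^{n-1}$ over the eigenvalues $\zeta$ of $h$
is an integral symmetric polynomial in them. It is therefore a virtual
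character. Its value is $n^t$ at the identity and zero elsewhere.
\end{proof}

Let $K\subset\GL(t,\C)$ be a monomial group whose diagonal subgroup $N$ lies in
$\mu_n^t$. Its \emph{relation group} is
\[ R=\Big\{r\in(\Z/n)^t\ \Big|\ \prod_i\delta_i^{r_i}=1
\text{ for all }\delta\in N\Big\},\qquad |N|=n^t/|R|. \]
Suppose that $O$ is a cycle of the permutation underlying $h\in K$, and that
$(h\delta)^n=1$ on the span of $O$ for all $\delta\in N$. On this span,
$(h\delta)^{|O|}$ is the scalar $h^{|O|}\prod_{i\in O}\delta_i$. Therefore
\begin{equation}\label{eq:cycle}
|O|\text{ divides }n,\qquad (n/|O|)\,\mathbf 1_O\in R,
\end{equation}
where $\mathbf 1_O$ is the indicator vector of $O$.

\begin{lemma}\label{lem:monomial}
Assume moreover that $K$ has exponent dividing $n$, and let $q$ be a prime
factor of $n$. Suppose that $K$ preserves a partition of the indices into
classes of size $b\ge2$, and that $(n/q)(\be_i-\be_j)\in R$ for $i,j$ in the
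same class. Let $\ell$ be the $q$-part of the integer $n^t/|K|$.
\begin{enumerate}
\item If $q$ is odd, then $\ell\ge3^{t/6}$.
\item If $q=2$, then $\ell\ge2^{t/4-t/b}$. If also $b=t\ge3$, then
$\ell\ge2^{t/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a Sylow $q$-subgroup of $K/N$, so that $\ell=|R|_q/|Q|$. The
$q$-torsion $R[q]$ has order at least $q^{t-t/b}$, while $|Q|\le q^{t/(q-1)}$.
This proves (1) unless $(q,b)=(3,2)$. In that case $Q$ acts faithfully on the
set of classes, so $|Q|\le3^{t/4}$, which suffices.

Let $q=2$. Let $u$ be the number of indices lying in a $4$-cycle of some element
of $Q$; they form a union of $Q$-orbits. By \eqref{eq:cycle}, $2R$ contains
$(n/2)\mathbf 1_O$ for all these cycles, and such vectors span a space of
dimension at least $u/4$. Since $|R|=|R[2]|\,|2R|$, we get
$|R|_2\ge2^{t-t/b+u/4}$.

On any other orbit, of size $k$ say, $Q$ induces an elementary abelian group of
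order $k\le2^{k/2}$. So $|Q|\le2^{u+(t-u)/2}$, and this can be halved if $u>0$.
Hence $\log_2\ell\ge t/2-t/b-u/4$, with an extra $1$ if $u>0$. Both assertions
of (2) follow; for $t=3$ use that $\log_2\ell$ is an integer.
\end{proof}

We use the decomposition of a linear group into primitive blocks, as in
\cite{C1} and \cite{YYZ}. The estimate by Sylow subgroups below is Blichfeldt's
method.

\begin{lemma}\label{lem:blocks}
Let $K$ be a restricted normal subgroup of a finite group $\Delta\subset\GL(U)$,
and let $t=\dim U$. Then $U$ is a direct sum of blocks permuted by $\Delta$ with
the following property. The group $N$ of elements of $K$ that are scalar on each
block satisfies $|K:N|\le d^{o(1)t}$, where $o(1)$ depends only on $d$. Also
$|K:N|\le t^{3t}$ if $t$ is large.
\end{lemma}

\begin{proof}
Take a decomposition permuted by $\Delta$ with as many blocks as possible. The
stabilizer of each block acts primitively on it. Theorem \ref{thm:quoted} (2),
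with Jordan's theorem in degrees up to $12$, gives the second bound.

Consider a block of dimension $b$. Divide the unit circle into $13$ equal arcs
and apply the pigeonhole principle to ratios of eigenvalues. By Theorem
\ref{thm:quoted} (1), an abelian subgroup of the primitive group has order at
most $13^{b-1}$ modulo scalars. So a $p$-subgroup has order at most
$(13p^{1/(p-1)})^{b-1}$ modulo scalars. Multiply over all blocks and all
$p\mid d(d-1)$, and apply \eqref{eq:perm} to the permutations of the blocks.
\end{proof}

Finally, we estimate $\bG$. Given bases of $V$ and $W$, let $T\subset\tG$ be the
group of diagonal matrices that multiply each $F_j$ by a scalar $\psi_j$. The
following is a form of Szab\'o's lemma \cite{Sz}.

\begin{lemma}\label{lem:bezout}
We have $|T/\C^*|\le d^{m-1}$. If $e\mid d$ and $F$ is a polynomial in the
$x_i^{d/e}$, then the image of $T$ in $\PGL(W)$ has order at most $e^{m-1}$.
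\end{lemma}

\begin{proof}
Put $u_i=x_i^{d/e}$. The action of $T$ on $\PP(W)$ factors through its
projective action on the $u_i$. The latter group is the finite subset of the
torus of $\PP^{m-1}$ defined by the equations $u^\alpha=u^\beta$, where
$u^\alpha$ and $u^\beta$ occur in the same $F_j$. These equations have degree
$e$, so B\'ezout's theorem applies. The case $e=d$ gives the first assertion.
\end{proof}

By Jordan's theorem, if every element of $\bG$ has order at most $k$, then
\begin{equation}\label{eq:jordan}
|\bG|\le Ck^{c-1}.
\end{equation}

\begin{lemma}\label{lem:crude}
We have $|\bG|\le d^{C\log m}$.
\end{lemma}

\begin{proof}
Every element of $\tG$ lies in $T$ for suitable bases. By \eqref{eq:jordan} and
symmetry, it suffices to bound the order of $\psi_1-\psi_2$ in the character
group of $T$, written additively. This group has rank one. It is generated by
the coordinate characters $\chi_i$ and the $\psi_j$, subject to the relations
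$\sum\alpha_i\chi_i=\psi_j$ for the monomials $x^\alpha$ of $F_j$.

Call $i$ terminal if $F(\be_i)\ne0$; then $d\chi_i=\psi_j$ for some $j$. If $i$
is not terminal, regularity gives for every $j$ an index $f_j(i)$ with
\[ \chi_{f_j(i)}=(1-d)\chi_i+\psi_j. \]
Let $n=\lceil\log_2m\rceil+1$. Suppose that all words of length $n$ in $f_1,f_2$
can be applied to some $i$. Two of them give the same index. Hence
$\psi_1-\psi_2$ is killed by a non-zero integer $\sum_{k<n}a_k(1-d)^k$ with
$a_k\in\{0,\pm1\}$, and we are done.

Otherwise every index leads to a terminal one in fewer than $n$ steps. Then
$d(1-d)^n\chi_i=\sum_jb_{ij}\psi_j$ with integers $|b_{ij}|\le d^{Cn}$.
Substituting into the defining relations gives relations among the $\psi_j$ with
coefficients of size at most $d^{Cn}$. Every rational solution of the new
relations extends to a solution of the old ones, so it has
$\psi_1=\dots=\psi_c$. Thus the new relations generate a subgroup of finite
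index in the lattice of vectors of $\Z^c$ with sum zero. By Hadamard's
inequality, the index is at most $d^{Cn}$.
\end{proof}

\begin{rem}\label{rem:alld}
By Lemma \ref{lem:abelian} (1), Lemma \ref{lem:HP} applies to $H$ with
$n=d(d-1)$. Thus $|G|\le d^{C\log m}(d(d-1))^m$ for every $d\ge3$.
\end{rem}

\section{The group fixing the equations}\label{sec:H}

In this section $d$ exceeds a sufficiently large absolute constant. Choose a
maximal chain
\[ 0=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_l=V \]
of fixed spaces of normal subgroups of $H$. Write $Z_i=Z_{i-1}\oplus U_i$ as
$H$-modules. Let $K_i$ be the group induced on $Z_i$ by the pointwise stabilizer
of $Z_{i-1}$. Then
\begin{equation}\label{eq:chain}
|H|=\prod_i|K_i|.
\end{equation}
The map $F|_{Z_i}$ is regular by Lemma \ref{lem:eigen}. By maximality, a
non-trivial subgroup of $K_i$ normalized by $H$ fixes no non-zero vector of
$U_i$. In particular, $K_i$ is faithful on each non-zero $H$-submodule of $U_i$.

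\begin{prop}\label{prop:step}
Put $K=K_i$, $U=U_i$ and $t=\dim U$. One of the following holds.
\begin{itemize}
\item[(a)] $|K|=d^t$ and $t\le2$. If $t=2$, then $K$ is monomial, interchanges
the two axes, and has diagonal subgroup
$\{\delta\in\mu_d^2\mid\delta_1^{d/2}=\delta_2^{d/2}\}$.
\item[(b)] $|K|\le2^{-t/40}d^t$.
\item[(c)] The exponent of $K$ divides $d-1$, so that $|K|\le(d-1)^t$.
\end{itemize}
\end{prop}

To prove this, we work on $Z_i$ and write $F$ for $F|_{Z_i}$. Let $U'$ be an
irreducible $H$-submodule of $U$ of least dimension. Apply Lemma
\ref{lem:blocks} to the action of $K$ and $H$ on $U'$. We get $s$ blocks,
permuted transitively by $H$, and an abelian subgroup $N\subset K$ normalized by
$H$.

\begin{claim}
The exponent of $N$ divides $n$ for some $n\in\{d,d-1\}$.
\end{claim}

\begin{proof}
Suppose that a character $\chi$ of $N$ on $U'$ has $\chi^d\ne1$. Iterating Lemma
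\ref{lem:eigen} shows that the $(d-1)$-torsion subgroup of $N$ is non-trivial.
This subgroup is normalized by $H$, and it fixes the non-zero eigenspace of
$\chi^{1-d}$ in $Z_i$. So that eigenspace lies in $Z_{i-1}$, whence
$\chi^{d-1}=1$. All characters of $N$ on $U'$ are conjugate to $\chi$.
\end{proof}

\noindent\textbf{Case (A):} $s\le t/2$.

Here $|K|\le d^{t/2+o(1)t}$, so (b) holds.

\medskip
\noindent\textbf{Case (B):} $s>t/2$.

Now $U=U'$ and the blocks are lines. So $H$ is monomial on $U$ and transitive on
the coordinates $x_1,\dots,x_t$. We may assume that $|K|>(d/2)^t$, as otherwise
(b) holds. The relation group $R\subset(\Z/n)^t$ of $K$ is $H$-invariant, and
\eqref{eq:perm} gives
\begin{equation}\label{eq:R}
|R|\le\exp(2\lambda t).
\end{equation}
Put $L=\lambda^{10}$.

\begin{claim}\label{cl:small}
Let $I\subset\{1,\dots,t\}$ with $|I|\le L$. If $n=d$, then $F|_{U_I}$ is
regular. If $n=d-1$, then the $K$-invariant forms of degree $n$ on $U$ have no
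common non-zero zero in $U_I$.
\end{claim}

\begin{proof}
Under a transitive group, a set of size $k$ has at least $t/k^2$ pairwise
disjoint translates. Indeed, a random translate meets a union of $j$ translates
in at most $jk^2/t$ points on average. So an element of $R$ of order $n$
supported on at most $L+1$ indices would give $|R|\ge n^{t/(L+1)^2}$. This
contradicts \eqref{eq:R}, because $\lambda^{21}=o(\log d)$. The $x$-exponents of
any monomial of $F$ form an element of $R$.

Let $n=d$. Take a product of $d-1$ variables from $I$ and one other coordinate
of $Z_i$. Its vector of $x$-exponents has an entry $1$ or has sum $d-1$, so it
has order $d$. Hence no such product occurs in $F$, and $I$ is closed.

Let $n=d-1$. A vector with sum $d$ has order $n$. Hence $F$ and all
$\partial F/\partial x_k$ vanish on $U_I$. By regularity, the derivatives of the
$F_j$ along $Z_{i-1}$ have no common non-zero zero in $U_I$. Their restrictions
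to $U$ are $K$-invariant.
\end{proof}

\begin{claim}\label{cl:cycle}
If $h\in K$ has a cycle $O$ of length at most $L$, then $h^n=1$ on $U_O$. In
particular, \eqref{eq:cycle} holds for $O$.
\end{claim}

\begin{proof}
The eigenvalues of $h$ on $U_O$ are simple. For $n=d$, apply Lemma
\ref{lem:eigen} to $F|_{U_O}$. For $n=d-1$, each eigenvector has an invariant of
degree $n$ that does not vanish on it.
\end{proof}

For a prime $q\mid n$, write $j\sim_qk$ if $(n/q)(\be_j-\be_k)\in R$. This is an
$H$-invariant equivalence relation. Let $b_q$ be the common size of its classes.

\begin{claim}\label{cl:pair}
Let $j\ne k$. If $n=d$, or if $j$ and $k$ lie in one $K$-orbit, then $j\sim_qk$
for some $q$.
\end{claim}

\begin{proof}
It suffices to find an $N$-invariant monomial $x_j^ax_k^{n-a}$ with $0<a<n$.
Suppose that there is none. If $n=d$, then $F$ restricts on $U_{\{j,k\}}$ to
$wx_j^d+w'x_k^d$, and $w,w'$ are proportional because $H$ is transitive. If
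$n=d-1$, an element of $K$ carrying $j$ to $k$ shows that all $K$-invariants of
degree $n$ restrict to multiples of one binomial. In both cases there is a
non-zero zero, contrary to Claim \ref{cl:small}.
\end{proof}

All $K$-orbits on the indices have the same size $t_0$, since $H$ normalizes
$K$.

\begin{claim}\label{cl:sub}
There is a group $N\subset K'\subset K$ of exponent dividing $n$ with
$|K:K'|\le2^{t/40}$. If $t_0\le L$, one can take $K'=K$.
\end{claim}

\begin{proof}
The last assertion is Claim \ref{cl:cycle}, so let $t_0>L$. In a maximal chain
of blocks of imprimitivity in one $K$-orbit, take consecutive blocks
$B\subset B'$ with $b=|B|\le L<|B'|=br$. The stabilizer of $B'$ induces a
primitive group $P$ on the $r$ translates of $B$ inside $B'$. Transport both
block systems to the other $K$-orbits by elements of $H$.

Let $K'$ be the subgroup preserving each of the smaller blocks. Its exponent
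divides $n$ by Claim \ref{cl:cycle}. By \eqref{eq:perm},
\[ \frac{\log|K:K'|}{t}\le\frac{\lambda+\log|P|}{br}. \]
We show that the right side tends to zero with $1/d$. If $b\ge\lambda^2$, this
follows from $\log|P|\le\lambda r$. If $b<\lambda^2$, then $r>\lambda^8$, and it
follows from Theorem \ref{thm:quoted} (3) unless $P\supset A_r$.

So suppose that $b<\lambda^2$ and $P\supset A_r$. Take a prime $q$ with
$\lambda^2<q\le\lambda^4$, and any $q$ small blocks inside a large block. Some
$q$-element of $K$ permutes them cyclically. As $q>b$, it has a cycle $O$ of
length $q$ meeting each of them once. By Claim \ref{cl:cycle}, $q\mid n$ and
$(n/q)\mathbf 1_O\in R$.

The indicator vectors of the $q$-subsets of an $r$-set span a subspace of
$\mathbb F_q^r$ of dimension $r-1$. Summing coordinates over each small block,
we conclude that $|R|_q\ge q^{t/(2b)}$. The product of the primes $q$ under
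consideration exceeds $\exp(\lambda^4/2)$. Thus $|R|\ge\exp(\lambda^2t/4)$,
contrary to \eqref{eq:R}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:step}]
If $n=d-1$ and $t_0\le L$, then (c) holds.

If $n=d$ and $t\le2$, then $|K|$ divides $d^t$ by Lemma \ref{lem:HP}. So (b)
holds unless $|K|=d^t$. When $t=2$, we have $R\ne0$ by Claim \ref{cl:pair}.
Equality then forces $|R|=|K:N|=2$, with $R$ generated by $(d/2)(\be_1-\be_2)$.
This is (a).

In the remaining cases, either $n=d$ and $t\ge3$, or $t_0>L$. By Claim
\ref{cl:pair}, we have $b_q\ge2$ for an odd $q$, or $b_2=t\ge3$, or $b_2>L$.
Lemma \ref{lem:monomial} gives $|K'|\le2^{-t/20}n^t$, and (b) follows from Claim
\ref{cl:sub}.
\end{proof}

Call $U_i$ \emph{split} if (a) holds. In that case $K_i$ contains the scalars
$\mu_d$ of $U_i$. Decompose $F$ into its multihomogeneous components with
respect to $V=\bigoplus U_i$. If $U_i$ is the last summand on which a component
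depends, then the component is $K_i$-invariant, and $K_i$ is trivial on the
earlier summands. This gives the following.

\medskip
\noindent\textbf{Observation.}
\emph{A non-zero component of $F$ is not linear in the last summand on which it
depends. If that summand is split, the component depends on no other summand.}
\medskip

\begin{proof}[Proof of Theorem \ref{thm:H}]
By \eqref{eq:chain} and Proposition \ref{prop:step}, $|H|\le d^m$, with equality
only if every $U_i$ is split. In that case $F=\sum F|_{U_i}$ by the Observation,
and (a) gives the stated shape after rescaling the variables. Conversely, terms
of the two shapes are fixed by groups of order $d$ and $d^2$.
\end{proof}

For diagonal $X$, it follows that $H=\mu_d^m$. Its normalizer is monomial, so
$\bG$ preserves $\{[w_1],\dots,[w_m]\}$. Every projective transformation
preserving this set lifts to a monomial element of $\tG$. Therefore
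\begin{equation}\label{eq:diag}
|G|=d^{m-1}\,\big|\mathrm{Stab}_{\PGL(W)}\{[w_1],\dots,[w_m]\}\big|.
\end{equation}

Let $U=U_i$ be split. By Lemma \ref{lem:eigen}, applied on $Z_i$ to the scalars
$\mu_d$ of $U$, the map $F|_U$ is regular. So it has no non-zero zero. Let $v_U$
span $U$ or one of its two axes, and put $w_U=F(v_U)\ne0$. The point
$[w_U]\in\PP(W)$ does not depend on this choice.

\begin{lemma}\label{lem:general}
Any $c$ or fewer of the vectors $w_U$, for distinct split summands $U$, are
linearly independent.
\end{lemma}

\begin{proof}
Let $x=\sum a_Uv_U$. A component of $F$ contributing to $F(x)$ or $dF_x$ has
total degree at most one in the non-split summands. By the Observation, it is
one of the $F|_U$ with $U$ split. If $\dim U=2$, the derivative of $F|_U$ at
$v_U$ along the other axis vanishes, by (a). Thus $F(x)=\sum a_U^dw_U$, and the
image of $dF_x$ is spanned by the $w_U$ with $a_U\ne0$. A dependence among at
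most $c$ of the $w_U$ would therefore contradict regularity.
\end{proof}

\section{Automorphism groups of large order: large dimension}

We prove Theorem \ref{thm:c}. Fix $c$, let $d$ be as in Section \ref{sec:H}, and
let $m$ be large in terms of $c$. We may assume that $|G|\ge d^{m-1}$. Put
$\Lambda=d^m/|H|$. By \eqref{eq:order} and Lemma \ref{lem:crude},
\begin{equation}\label{eq:Lambda}
1\le\Lambda\le|\bG|\le d^{C\log m}.
\end{equation}

\begin{claim}\label{cl:Lambda}
We have $\log\Lambda=o(m)$ as $m\to\infty$, uniformly in $d$.
\end{claim}

\begin{proof}
By \eqref{eq:Lambda}, we may assume that $d$ is large in terms of $c$. Put
$\varepsilon=1/(40(c+2))$. Lemma \ref{lem:blocks}, applied to $H\subset\Gamma$,
gives an abelian group $N\subset H$, normal in $\tG$, with
\[ |N|\ge d^{(1-\varepsilon)m},\qquad |N|\ge d^m/(\Lambda m^{3m}). \]
Choose coordinates diagonalizing $N$, and apply Lemma \ref{lem:abelian}. By part
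(2), at most $\varepsilon m$ distinct characters occur more than once. By parts
(1) and (3), the occurring characters of order dividing $d$ generate a group of
order at least $d^{(0.24-\varepsilon)m}$. So at least $m/5$ coordinates have
characters of multiplicity one and of order dividing $d$. From these, form
$k\ge m/(6(c+2))$ disjoint sets $I$ of size $c+2$.

Suppose that at least $k/2$ of the sets are not closed. For each of them, choose
a monomial $x^\alpha z_I$ of $F$, with $\alpha$ supported on $I$ and $z_I$ a
variable outside $I$. Draw an arrow from $I$ to the set containing $z_I$, if
there is one. A graph with out-degrees at most one is $3$-colourable. So we can
select at least $k/6$ non-closed sets whose variables $z_I$ lie outside all the
selected sets.

Generate the character group of $N$ as in Lemma \ref{lem:abelian} (2), leaving
the selected sets to the end. Each $\alpha$ has sum $d-1$, so it has order $d$
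in $(\Z/d)^I$. Hence each selected set enlarges the group by a factor of at most
$d^{|I|-1}$. This gives $|N|\le d^{m-k/6}<d^{(1-\varepsilon)m}$, a
contradiction.

Thus at least $k/2$ sets are closed. Among them choose $I$ for which the image
of $N$ in $\mu_d^I$ has the least index, say $e$. The same count gives
$|N|\le d^me^{-k/2}$, so $e\le m^C\Lambda^{C/m}$. The regular map $F|_{V_I}$
defines a smooth curve, and it is a polynomial in the $x_i^{d/\gcd(d,e)}$.

An element $g\in\tG$ permutes the one-dimensional eigenspaces of $N$. By
Landau's bound on the order of a permutation, $g^j$ preserves each of them for
some $1\le j\le\exp(o(m))$. By Lemma \ref{lem:bezout} for $F|_{V_I}$, the image
of $g^j$ in $\bG$ has order at most $e^{c+1}$. Now \eqref{eq:jordan} gives
$\Lambda\le|\bG|\le\exp(o(m))\Lambda^{C/m}$, and the claim follows.
\end{proof}

The summands $U_i$ satisfying (b) have total dimension at most
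$40\log_2\Lambda$. A summand satisfying (c) but not (b) has $|K_i|$ prime to $d$
and greater than $(d/2)^{\dim U_i}$. By Lemma \ref{lem:abelian} (3), these have
total dimension at most $0.8m$. Hence there are at least $m/11$ split summands.

Let $\mathcal U$ be the set of all $\tG$-translates of split summands. A split
summand $U_i$ is an irreducible isotypic component of the $H$-module $V$.
Indeed, any copy of it lies in $Z_i$, and $K_i$ is trivial on $Z_{i-1}$. The
same therefore holds for each member of $\mathcal U$, and $|\mathcal U|\le m$.

For a split summand of dimension two, $H$ is monomial on it by Case (B). So its
axes are the eigenlines of the reflections of order greater than two induced by
$H$. This description is invariant under $\tG$. Thus $U\mapsto[w_U]$ extends to
a $\tG$-equivariant map $\mathcal U\to\PP(W)$.

\begin{claim}\label{cl:kappa}
A proper subspace of $W$ contains $w_U$ for at most $\kappa=c+40\log_2\Lambda$
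members $U$ of $\mathcal U$.
\end{claim}

\begin{proof}
By Lemma \ref{lem:general}, it suffices to count the members $U$ that are not
split summands. Such a $U$ lies in a non-split summand $U_j$, and $K_j$ is
faithful on it. Since $F|_U$ has no non-zero zero, all eigenvalues of $H$ on $U$
lie in $\mu_d$. So $U_j$ does not satisfy (c), and it must satisfy (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c}]
By Jordan's theorem, $\rho(\Gamma)$ has an abelian normal subgroup
$\widetilde A$ of index at most $C$. Let $A$ be its image in $\bG$. Diagonalize
$\widetilde A$. Since $c\kappa=o(m)$, some $w=w_U$ has no zero coordinate. Then
$A$ acts freely on the orbit of $[w]$, so $|A|\le m$. Consequently
$\Lambda\le|\bG|\le Cm$ and $\kappa\le C\log m$.

Let $S$ be the stabilizer of $[w]$ in $\bG$, and let $1\ne\sigma\in S$. The
orbit of $[w]$ under the centralizer $C_A(\sigma)$ consists of fixed points of
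$\sigma$. These lie in at most $c$ proper subspaces, so
$|C_A(\sigma)|\le c\kappa$. Equivalently, $\sigma$ fixes at most $c\kappa$
characters of $A$.

Let $\Omega$ be the set of characters of $\widetilde A$ on $W$. It has at most
$c$ elements and is permuted by $S$. To $\chi\in\Omega$ attach the character
\[ \chi^*=|\Omega|\chi-\sum_{\chi'\in\Omega}\chi' \]
of $A$. Suppose that each $\chi$ is fixed by a non-trivial element of $S$. Then
each $\chi^*$ has order at most $c\kappa$. The differences $\chi-\chi'$ generate
the character group of $A$, and $|\Omega|(\chi-\chi')=\chi^*-\chi'^*$. Hence
$|\bG|\le(\log m)^C<m$ in this case. Otherwise $S$ has a regular orbit on
$\Omega$, so $|S|\le c$ and $|\bG|\le c\,|\mathcal U|\le cm$.

By \eqref{eq:order}, $|G|\le cm\,d^{m-1}$. Equality requires $\Lambda=1$ and
$|\mathcal U|=m$. Then all summands are split and one-dimensional, so $X$ is
diagonal.

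Finally, let $m\equiv1\pmod c$ be prime, and let $E\subset(\Z/m)^*$ be the
subgroup of order $c$. Put $w_i=(\zeta^{ai})_{a\in E}$ for $i\in\Z/m$. By
Chebotar\"ev's theorem (see \cite{SL}), all minors of the matrix
$(\zeta^{ai})_{a,i\in\Z/m}$ are non-zero. So $\sum w_ix_i^d$ defines a smooth
complete intersection. The $cm$ permutations $i\mapsto ai+b$ with $a\in E$ are
induced by linear maps of $W$. By \eqref{eq:diag}, the bound is attained.
\end{proof}

\section{Automorphism groups of large order: codimension two}

We prove Theorem \ref{thm:two}. For large $m$ it follows from Theorem
\ref{thm:c} and \eqref{eq:diag}. Since $m_0(2)$ does not depend on $d$, only
finitely many $m$ remain. We may therefore fix $m\ge4$ and take $d$ large in
terms of $m$. In this section, ``bounded'' means bounded in terms of $m$. By
\eqref{eq:diag}, it suffices to prove that $X$ is diagonal under the assumption
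\begin{equation}\label{eq:large}
|G|\ge\nu(m)\,d^{m-1}.
\end{equation}

Take an abelian normal subgroup $A\subset\Gamma$ of bounded index, and
diagonalize it on $V$ and $W$. Let $T\supset A$ be as in Lemma \ref{lem:bezout}.
For a set $I$ of indices, let $M_I\subset\Z^m$ be the lattice of vectors with
sum zero supported on $I$. Let $M$ be generated by the differences of exponent
vectors of monomials occurring in the same $F_j$. The index of $M$ in
$M_{\{1,\dots,m\}}$ is $|T/\C^*|$, which is at least a positive constant times
$d^{m-1}$.

\begin{claim}\label{cl:lattice}
Suppose that $nM_I\subset M$, where $n\in\{d-1,d\}$. Then every $v\in M$ at
bounded distance from $M_I$ lies in $M_I$, and $nM_I$ has bounded index in
$M\cap M_I$.
\end{claim}

\begin{proof}
The generators of $M$ have length at most $2d$. If $v\notin M_I$, take $v$ and a
basis of $nM_I$, and complete them by generators to a sublattice of full rank.
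Its index is $O(d^{m-2})$ by Hadamard's inequality, which is impossible.
Starting instead from a basis of $M\cap M_I$ proves the second assertion.
\end{proof}

For $I=\emptyset$, this says that $M$ has no non-zero vector of bounded length.
Since $\C^*A$ has bounded index in $T$, the coordinate characters are distinct
on $A$. Hence $\tG$ is monomial.

\begin{claim}\label{cl:bounded}
The order of $\bG$ is bounded.
\end{claim}

\begin{proof}
Suppose not. Then the character $\psi_1-\psi_2$ of $T$ has unbounded order, and
in particular $\psi_1\ne\psi_2$ on $A$. So $\tG$ permutes the lines $\C F_1$ and
$\C F_2$, the two forms have no monomial in common, and $T$ is the whole
diagonal subgroup of $\tG$. Let $I_j$ be the set of $i$ such that $x_i^d$ occurs
in $F_j$.

We first show that at most one index lies outside $I_1\cup I_2$. For such an
index $i$, regularity gives monomials $x_i^{d-1}x_k$ in $F_1$ and $x_i^{d-1}x_l$
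in $F_2$, with $i,k,l$ distinct. Let $i'$ be a second such index, with
corresponding $k',l'$. The vector $\be_k-\be_l-\be_{k'}+\be_{l'}$ lies in $M$,
so it is zero. Hence $(k,l)=(k',l')$ and $(d-1)M_{\{i,i'\}}\subset M$.

By Claim \ref{cl:lattice}, every monomial of $F_1$ of degree at least $d-1$ in
$x_i,x_{i'}$ is then divisible by $x_k$. The same holds for $F_2$ and $x_l$. So
$F$ vanishes on $V_{\{i,i'\}}$, and there $dF_1$ is a binary form times $dx_k$.
This contradicts regularity.

If $|I_1|,|I_2|\le2$, then $|\tG:T|\le8$. Lemma \ref{lem:bezout} gives
$|G|\le8d^{m-1}$, contrary to \eqref{eq:large}. So we may assume that
$I=\{1,2,3\}\subset I_1$, and then $dM_I\subset M$.

For each $j\in I$, the form $F_2$ has a monomial $x^{\alpha^{(j)}}$ of degree at
least $d-1$ in the variables of $I\setminus\{j\}$. Otherwise a zero of $F_1$ in
that coordinate plane would contradict regularity. By Claim \ref{cl:lattice},
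the differences of the $\alpha^{(j)}$ lie in $(d/e)M_I$ for a bounded divisor
$e$ of $d$. In particular, $\alpha^{(1)}_j\equiv\alpha^{(j)}_j\in\{0,1\}$ modulo
$d/e$.

If the three monomials involve a variable outside $I$, then all
$\alpha^{(j)}_j$ vanish. This gives $d-1\equiv0$ modulo $d/e$, which is absurd.
So they are supported on $I$. As $d/e>3$, summing the congruences again shows
that all $\alpha^{(j)}_j$ vanish. Thus $e(\alpha^{(1)}-d\be_1)\in dM_I\subset M$,
that is, $e(\psi_1-\psi_2)=0$. This is a contradiction.
\end{proof}

It follows that $|T\cap H|$ is at least a positive constant times $d^m$. By
Lemma \ref{lem:abelian} (2), its $m$ coordinate characters are distinct. By
Lemma \ref{lem:eigen}, it is a subgroup of $\mu_d^m$, necessarily of bounded
index. So all exponents in $F$ are multiples of an integer greater than one, and
every set of indices is closed.

In particular, $w_i=F(\be_i)\ne0$. Applying Lemma \ref{lem:eigen} on each cycle,
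as in Claim \ref{cl:cycle}, we also see that $H$ has exponent dividing $d$.

\begin{claim}\label{cl:distinct}
The points $[w_1],\dots,[w_m]\in\PP^1$ are distinct.
\end{claim}

\begin{proof}
Suppose that $[w_1]=[w_2]$. Consider the graph whose edges are the
$\tG$-translates of $\{1,2\}$. Let $I$ be the component containing this edge,
and put $v=|I|$. The graph has at most $m(v-1)/2$ edges.

Let $d/e$ be the greatest common divisor of the exponents in $F|_{V_{\{1,2\}}}$.
This restriction has no non-zero zero. So it defines a map $f:\PP^1\to\PP(W)$ of
degree $e$ in the variable $(x_1/x_2)^{d/e}$. We have $f(0)=f(\infty)=[w_1]$,
whence $e\ge2$.

The stabilizer of the edge acts on $\PP(W)$ through a finite group fixing
$[w_1]$. This group is cyclic, fixes a second point, and acts freely away from
these two points. A map branched only over the two points would have a single
point above $[w_1]$. So $f$ has another branch value. As $f$ has at most $2e-2$
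branch values, the cyclic group has order at most $2e-2$.

Let $K$ be the group induced on $V_I$ by the stabilizer of the edge in $H$, and
put $\ell=d^v/|K|$. By Lemma \ref{lem:HP}, $\ell$ is an integer, and the group
induced on the remaining coordinates has order at most $d^{m-v}$. Therefore
\[ |G|\le m(v-1)(e-1)\,d^{m-1}/\ell. \]
To contradict \eqref{eq:large}, it suffices to prove that $\ell>(v-1)(e-1)/2$.

The relation group of $K$ contains $(d/e)(\be_i-\be_j)$ for every edge in $I$,
and so for all $i,j\in I$. Its order is thus divisible by $e^{v-1}$. The
permutation group $\Pi$ underlying $K$ lies in $S_2\times S_{v-2}$. There are
three cases.

If $v=2$, then $\ell\ge e/2$.

If $v\ge3$ and $e=2$, then Lemma \ref{lem:monomial} (2) gives
$\ell\ge2^{\lceil v/4\rceil}\ge v/2$.

If $v\ge3$ and $e\ge3$, use $\ell_q\ge e_q^{\,v-1}/|\Pi|_q$. We have
$|\Pi|_2\le2^{v-2}$, and $|\Pi|_q\le q^{(v-3)/2}$ for odd $q$. Hence
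$\ell_q\ge(v-1)e_q$ whenever $e_q\ge3$. At least one prime has this property, so
$\ell\ge(v-1)e/2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:two}]
The monomial group $\tG$ permutes the $m$ distinct points $[w_i]$, so
$|\bG|\le\nu(m)$. The group $H$ fixes each of them, so it is diagonal and
contained in $\mu_d^m$. By \eqref{eq:order} and \eqref{eq:large}, $H=\mu_d^m$.
Hence $F=\sum w_ix_i^d$.
\end{proof}

\end{document}
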